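# THE BREGMAN–MINC INEQUALITY FOR MIXED DISCRIMINANTS

Claude

*Autonomous unpublished manuscript*

*Abstract:* Mixed discriminants are the coefficients in the determinant of a weighted sum of information matrices, and they reduce to permanents when the matrices are diagonal. Of the two classical bounds for permanents, the van der Waerden lower bound has long been known for mixed discriminants, while the Bregman–Minc upper bound has had only a partial substitute. We prove that it holds in full: orthogonal projections of ranks $r_1,\ldots,r_n$ have mixed discriminant at most $\prod_i(r_i!)^{1/r_i}$. We identify all cases of equality and extend the bound to arbitrary positive semidefinite matrices. For doubly stochastic tuples with norms at most $\alpha/n$, we obtain the bound $e^{-n}(e^2n/\alpha)^{\alpha/2}$, which lowers the exponent of $n$ in Barvinok's estimate from $\alpha^2$ to the optimal $\alpha/2$. We also locate the mixed discriminant of any doubly stochastic tuple within a factor $1.74^n$, using only the norms of its members.

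## 1. Introduction

In this paper we find the sharp upper bound for a mixed discriminant in terms of the ranks and norms of its arguments. For Hermitian $n\times n$ matrices $A_1,\ldots,A_n$, the *mixed discriminant* is

$$D(A_1,\ldots,A_n)=\frac{\partial^n}{\partial z_1\cdots\partial z_n}\det(z_1A_1+\cdots+z_nA_n).\tag{1.1}$$

It appears in matrix analysis (Bapat (1989)), in constrained determinant maximization (Nikolov and Singh (2016)), and in the solution of the Kadison–Singer problem (Marcus, Spielman, and Srivastava (2015)).

Our motivation comes from experiments with multivariate responses, where one setting carries an information matrix of rank larger than one. Consider three parameters and three settings, each of which measures the parameters in a plane. The information matrices are then projections of rank two. Table 1 lists three arrangements. No three commuting projections of rank two give a value above $2$, so the last row shows that the extremal problem does not reduce to diagonal matrices.

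**Table 1: Three Planes in Three Dimensions**

| Planes | $\det(z_1A_1+z_2A_2+z_3A_3)$ | $D$ |
|---|---|---|
| Identical | $0$ | $0$ |
| Coordinate planes | $(z_1+z_2)(z_1+z_3)(z_2+z_3)$ | $2$ |
| Through one line, at angles of $60^\circ$ | $\frac34(z_1+z_2+z_3)(z_1z_2+z_1z_3+z_2z_3)$ | $9/4$ |

When the $A_i$ are diagonal, $D$ is the permanent of the matrix whose rows are their diagonals. Permanents obey two classical bounds. The lower one, conjectured by van der Waerden, was proved by Egorychev (1981) and Falikman (1981). Its extension to mixed discriminants was conjectured by Bapat (1989) and proved by Gurvits (2006); see Gurvits and Leake (2026) for recent work on minimizers. The upper one, conjectured by Minc (1963) and proved by Bregman (1973), says that a zero-one matrix with row sums $r_1,\ldots,r_n$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Schrijver (1978) and Radhakrishnan (1997) gave short proofs, and Soules (2003) treated nonnegative matrices.

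Much less is known about upper bounds for matrices that do not commute. The closest result is due to Barvinok (2016). He proved $D\le n^{\alpha^2}e^{-(n-1)}$ for doubly stochastic tuples that are $\alpha$-conditioned. This hypothesis requires every matrix to have condition number at most $\alpha$, and so excludes singular matrices. To our knowledge it has remained open whether the Bregman–Minc inequality itself extends. We show that it does (Theorem 3): for positive semidefinite matrices of ranks $r_i\ge1$,

$$D(A_1,\ldots,A_n)\le\prod_{i=1}^n\|A_i\|\,(r_i!)^{1/r_i},\tag{1.2}$$

where $\|\cdot\|$ is the operator norm.

Our question concerns coefficients that arise in the approach of Yang, Tong, and Mandal (2017) to D-optimal designs for ordinal responses. They expand the determinant of a sum of low-rank information matrices as a polynomial, use the ranks to decide which coefficients vanish, and characterize optimal designs by varying one setting at a time. We bound the size of the coefficients. The determinant is affine along a direction of rank one, which permits an induction on the dimension. Varying one matrix at a time shows that an extremal tuple satisfies a condition of equivalence-theorem type.

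With that condition in hand, we average over rows as Schrijver (1978) did, and restrict to hyperplanes as Barvinok (2016) did. The obstacle is that a projection restricted to a hyperplane need not be a projection. The main new step is a stronger induction hypothesis, stated through a score that changes linearly under such restrictions.

Section 2 introduces the score, and Section 3 describes extremal tuples. Section 4 contains the upper bounds, and Section 5 applies them to doubly stochastic tuples. Section 6 lists open questions. All proofs are given in the supplementary materials that follow it.

## 2. Mixed Discriminant and Its Compressions

### 2.1 General setup

Matrices are complex Hermitian unless stated otherwise, so real symmetric matrices are included. Let $\mathcal K_n$ be the set of $n\times n$ matrices with $0\preceq A\preceq I$. For $n\ge2$ and a unit vector $u$, the *compression* $A^u$ is the restriction of the Hermitian form of $A$ to $u^\perp$, written in an orthonormal basis of $u^\perp$. If $A\in\mathcal K_n$, then $A^u\in\mathcal K_{n-1}$.

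Our first lemma collects standard facts.

**Lemma 1.** *Let $n\ge2$, let $A_1,\ldots,A_n$ be positive semidefinite, and write $D=D(A_1,\ldots,A_n)$. Then $D\ge0$, and the following hold.*

*(i) For each $i$ there is a matrix $H_i\succeq0$ such that replacing $A_i$ by $B$ changes the mixed discriminant to $\operatorname{tr}(BH_i)$.*

*(ii) For every unit vector $u$, $\;u^*H_iu=D\big((A_k^u)_{k\ne i}\big)$.*

*(iii) $\sum_{i=1}^nA_iH_i=D\cdot I$.*

### 2.2 A score that is linear under compression

Put

$$g(0)=-1,\qquad g(j)=\frac{\log j!}{j},\quad j\ge1.$$

Let $A\in\mathcal K_n$ have eigenvalues $\lambda_1,\ldots,\lambda_n$ and orthonormal eigenvectors $u_1,\ldots,u_n$. Take independent Bernoulli variables $B_s$ with means $\lambda_s$, and let $N=B_1+\cdots+B_n$. Define the *score* of $A$ and its *decrements* by

$$G(A)=E\,g(N),\qquad a_s=E\,[g(N)-g(N-B_s)],\quad s=1,\ldots,n.\tag{2.1}$$

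The generating function of $N$ is $\det(I-A+zA)$, so $G$ is continuous and unitarily invariant. This law is familiar as that of the number of points in a determinantal process with kernel $A$ (Hough et al. (2006)). A projection of rank $r$ has score $g(r)$.

**Lemma 2.** *For $n\ge2$, $A\in\mathcal K_n$, and every unit vector $u$,*

$$G(A^u)=G(A)-\sum_{s=1}^na_s\,|u_s^*u|^2.$$

**Example 1.** Let $A$ be a projection of rank $r\ge2$, and put $t=u^*Au$. Apart from zeros, $A^u$ has $r-1$ unit eigenvalues and the eigenvalue $1-t$. Its score is $(1-t)g(r)+t\,g(r-1)$.

In the diagonal case one only meets $t=0$ and $t=1$. For other $t$, one could write $A^u$ as a mixture of two projections and use the linearity of $D$. That gives the arithmetic mean of $e^{g(r)}$ and $e^{g(r-1)}$, whereas the induction needs the smaller geometric mean. The score supplies it. □

The next inequality closes the induction.

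**Lemma 3.** *If $A\in\mathcal K_n$ and $\|A\|=1$, then*

$$\log\sum_{s=1}^n\lambda_se^{a_s}\le G(A)+\sum_{s=1}^na_s,\tag{2.2}$$

*with equality if and only if $A$ is a projection.*

## 3. Extremal Tuples

Consider the ratio

$$\Psi(A_1,\ldots,A_n)=D(A_1,\ldots,A_n)\exp\Big(-\sum_{i=1}^nG(A_i)\Big).$$

It is continuous on the compact set $\mathcal K_n^n$ and positive at $(I,\ldots,I)$. It therefore has a positive maximum. Scaling or rotating a single matrix gives the following necessary conditions.

**Theorem 1.** *Let $n\ge2$, and let $(A_1,\ldots,A_n)$ maximize $\Psi$.*

*(i) $\|A_i\|=1$ for each $i$.*

*(ii) $A_i$ commutes with $H_i$ for each $i$.*

*(iii) Let $u_{i1},\ldots,u_{in}$ be any common orthonormal eigenbasis of $A_i$ and $H_i$, with respective eigenvalues $\lambda_{is}$ and $h_{is}$. Then the weights $w_{is}=\lambda_{is}h_{is}/D$ are nonnegative and satisfy*

$$\sum_{s=1}^nw_{is}=1\quad(i=1,\ldots,n),\qquad\sum_{i=1}^n\sum_{s=1}^nw_{is}\,u_{is}u_{is}^*=I.\tag{3.1}$$

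In design language, an extremal tuple comes with an approximate design on its eigenvectors. The design gives unit weight to each matrix, and its information matrix is the identity. For a permanent, the $w_{is}$ are the edge probabilities of a random perfect matching, and (3.1) says that they form a doubly stochastic matrix.

## 4. Upper Bounds

Call $(P_1,\ldots,P_n)$ a *block tuple* if $\mathbb C^n$ is an orthogonal sum of nonzero subspaces $V_1,\ldots,V_q$, and the tuple consists of $\dim V_j$ copies of the projection onto $V_j$ for each $j$.

**Theorem 2.** *For all $A_1,\ldots,A_n\in\mathcal K_n$,*

$$D(A_1,\ldots,A_n)\le\exp\sum_{i=1}^nG(A_i).\tag{4.1}$$

*Equality holds if and only if $(A_1,\ldots,A_n)$ is a block tuple.*

Since $g$ is concave, Theorem 2 yields the extension of the Bregman–Minc inequality.

**Theorem 3.** *Let $A_1,\ldots,A_n$ be nonzero positive semidefinite matrices. Let $r_1,\ldots,r_n$ be positive integers with $\operatorname{tr}A_i\le r_i\|A_i\|$, which holds in particular if $\operatorname{rank}A_i\le r_i$. Then*

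$$D(A_1,\ldots,A_n)\le\prod_{i=1}^n\|A_i\|\,(r_i!)^{1/r_i}.$$

*Equality holds if and only if the matrices $A_i/\|A_i\|$ form a block tuple with ranks $r_i$.*

Diagonal projections recover Bregman's theorem. For the planes of Table 1, the bound is $2^{3/2}\approx2.83$.

**Remark 1.** Theorem 2 also gives information about permanents. A row $(1,b,0,\ldots,0)$ with $0<b<1$ contributes the factor $2^{b/2}$. This is smaller than the factor $1+(\sqrt2-1)b$ obtained by interpolating Bregman's bound linearly, as in Soules (2003).

The following form needs no integer parameters.

**Corollary 1.** *Let $A_1,\ldots,A_n$ be nonzero and positive semidefinite, and put $\rho_i=\operatorname{tr}A_i/\|A_i\|$. Then*

$$D(A_1,\ldots,A_n)\le\prod_{i=1}^n\frac{\operatorname{tr}A_i}{e}\,(e^2\rho_i)^{1/(2\rho_i)}.\tag{4.2}$$

We can now bound every coefficient of the D-optimality criterion.

**Corollary 2.** *Let $A_1,\ldots,A_m$ be $n\times n$ information matrices with ranks $r_i\ge1$, and write*

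$$\det\Big(\sum_{i=1}^mz_iA_i\Big)=\sum_{k_1+\cdots+k_m=n}c_{k_1,\ldots,k_m}\,z_1^{k_1}\cdots z_m^{k_m}.$$

*For any $M\succ0$, let $\theta_i$ be the largest eigenvalue of $M^{-1}A_i$. Then*

$$c_{k_1,\ldots,k_m}\le\det M\,\prod_{i=1}^m\frac{\theta_i^{k_i}\,(r_i!)^{k_i/r_i}}{k_i!}.$$

For a cumulative link model with $J$ categories, all the ranks equal $J-1$ (Yang, Tong, and Mandal (2017, Lemma 1)). One may take $M$ to be the information matrix of any nonsingular design.

## 5. Doubly Stochastic Tuples

A tuple of $n$ positive semidefinite $n\times n$ matrices is *doubly stochastic* if $\sum_iA_i=I$ and $\operatorname{tr}A_i=1$ for all $i$. Such tuples satisfy

$$n!/n^n\le D(A_1,\ldots,A_n)\le1.\tag{5.1}$$

The lower bound is the theorem of Gurvits (2006). The upper bound holds because the coefficients of $\det(\sum_iz_iA_i)$ are nonnegative and sum to one.

### 5.1 Tuples with small norms

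**Corollary 3.** *Let $(A_1,\ldots,A_n)$ be doubly stochastic.*

*(i) If $\|A_i\|\le1/r$ for all $i$, with $r$ a positive integer, then $D\le(r!/r^r)^{n/r}$. Equality holds if and only if $(rA_1,\ldots,rA_n)$ is a block tuple.*

*(ii) If $\|A_i\|\le\alpha/n$ for all $i$, with $1\le\alpha\le n$, then*

$$D\le e^{-n}\,(e^2n/\alpha)^{\alpha/2}.$$

An $\alpha$-conditioned doubly stochastic tuple has $\|A_i\|\le\alpha/n$. Part (ii) thus lowers the exponent in Barvinok (2016) from $\alpha^2$ to $\alpha/2$, and it needs no lower bound on the eigenvalues.

Under the hypothesis of part (ii), the new exponent is optimal. If $\alpha$ is an integer dividing $n$, the equality case of part (i) with $r=n/\alpha$ has $D\ge e^{-n}(2\pi n/\alpha)^{\alpha/2}$.

Together with (5.1), part (ii) also shows that $D=e^{-n+o(n)}$ whenever $\max_i\|A_i\|\to0$.

**Example 2. Round-robin comparisons.** An even number $v\ge4$ of treatments are compared in pairs over $n=v-1$ rounds. Each treatment appears once per round, and each pair meets once. Let $T$ be the number of ways to keep one comparison from each round so that all treatment contrasts remain estimable. Equivalently, $T$ counts the rainbow spanning trees of a one-factorization of the complete graph.

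Let $L_i$ be the Laplacian of round $i$, restricted to the space of contrasts. It is twice a projection of rank $v/2$, and $\sum_iL_i=vI$. Hence the matrices $A_i=L_i/v$ are doubly stochastic with norms $2/v$. By the weighted matrix-tree theorem, $T=v^{v-2}D(A_1,\ldots,A_n)$. From (5.1) and (4.2),

$$\sqrt{2\pi(v-1)}\;\le\;\frac{T\,e^{v-1}}{v^{v-2}}\;\le\;\frac{e^2v}{2}.$$

So $T$ is determined within a factor $O(\sqrt v)$, whatever the schedule. The matrices here are singular, so bounds that require good conditioning do not apply. □

### 5.2 A two-sided estimate for all tuples

Gurvits and Samorodnitsky (2002) approximate mixed discriminants by scaling to a doubly stochastic tuple. Their factor $e^n$ reflects the width of the interval (5.1). For permanents, Gurvits and Samorodnitsky (2014) narrowed the interval to $2^n$ by pairing a lower bound of Bethe type with an upper bound of Bregman type. Anari and Rezaei (2019) later reached $2^{n/2}$ with the Bethe approximation. Corollary 1 makes the same pairing available for mixed discriminants.

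**Theorem 4.** *Let $(A_1,\ldots,A_n)$ be doubly stochastic, put $p_i=\|A_i\|$, and let*

$$\Lambda=\prod_{i=1}^n(1-p_i)^{1-p_i}\,e^{p_i-1},$$

*with $0^0=1$. Then*

$$\Lambda\le D(A_1,\ldots,A_n)\le e^{3n/(2e)}\Lambda<1.74^n\Lambda.$$

The lower bound follows from an inequality of Anari and Oveis Gharan (2017). The new part is the upper bound.

## 6. Discussion

The Bregman–Minc inequality holds for mixed discriminants with the same constants as for permanents. Its equality cases are also the same, up to a unitary change of basis. This is so even though noncommuting tuples can beat all commuting ones when the ranks admit no block tuple, as in Table 1.

Three questions remain. The first is the exact maximum for such ranks. The second is whether the inequality extends to hyperbolic polynomials, where the rotations used in Theorem 1 are not available. The third is whether the base $1.74$ in Theorem 4 can be lowered to $\sqrt2$ by using more of the tuple than its norms.

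## Supplementary Materials

### S.1 An Additional Lemma

Put $\delta(j)=g(j)-g(j-1)$ for $j\ge1$, and $\delta(0)=0$.

**Lemma S.1.** *For $j\ge1$,*

$$j\,\delta(j)=\log j-g(j-1),\qquad\log2\le j\,\delta(j)\le1,\qquad\delta(j+1)<\delta(j).$$

*In particular, the piecewise linear interpolation of $g$ on $[0,\infty)$ is concave and strictly increasing.*

**Proof of Lemma S.1.** The identity follows from $j\,g(j)=\log j+(j-1)g(j-1)$.

For $j=1$ we have $\delta(1)=1$. For $j\ge2$, the arithmetic–geometric mean inequality gives $e^{g(j-1)}\le j/2$, and hence $j\delta(j)\ge\log2$. Moreover,

$$\frac{j^{j-1}}{(j-1)!}=\prod_{i=1}^{j-1}(1+1/i)^i<e^{j-1},$$

which gives $j\delta(j)<1$.

Finally, subtract the identity at $j$ from the identity at $j+1$ and rearrange:

$$(j+1)[\delta(j+1)-\delta(j)]=\log(1+1/j)-2\delta(j)<\frac{1-2\log2}{j}<0.\qquad\square$$

Since $G$ is affine in each eigenvalue, the decrements in (2.1) satisfy

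$$a_s=E[B_s\,\delta(N)]=\lambda_s\frac{\partial G}{\partial\lambda_s},\qquad\sum_sa_s=E[N\delta(N)].\tag{S.1}$$

### S.2 Proofs

**Proof of Lemma 1.** Expanding the determinant in (1.1) by rows gives $D=\sum_\tau\det A_\tau$. Here $\tau$ runs over permutations, and the $k$th row of $A_\tau$ is the $k$th row of $A_{\tau(k)}$. Thus $D$ is linear in each argument. It is real on Hermitian tuples, so a Hermitian $H_i$ as in (i) exists.

For any $M$ and unit $u$,

$$\det(M+z\,uu^*)=\det M+z\det M^u.$$

Taking $M=\sum_{k\ne i}z_kA_k$ proves (ii). By induction on $n$, part (ii) gives $H_i\succeq0$, and then $D=\operatorname{tr}(A_iH_i)\ge0$.

By (1.1), for every square matrix $S$,

$$D(SA_1S^*,\ldots,SA_nS^*)=|\det S|^2D.\tag{S.2}$$

Put $S=I+tX$, with $X$ any complex matrix, and differentiate at $t=0$. This gives

$$\operatorname{Re}\operatorname{tr}\Big(X\sum_iA_iH_i\Big)=D\operatorname{Re}\operatorname{tr}X.$$

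As $X$ is arbitrary, (iii) follows. □

**Proof of Lemma 2.** We have $\det M^u=u^*\operatorname{adj}(M)u$. Applied to $M=I-A+zA$ with $z$ real, this gives

$$\det(I-A^u+zA^u)=\sum_s|u_s^*u|^2\prod_{t\ne s}(1-\lambda_t+z\lambda_t).$$

The left side generates the count attached to $A^u$. The $s$th product on the right generates $N-B_s$. The count attached to $A^u$ is therefore distributed as a mixture of the variables $N-B_s$, with weights $|u_s^*u|^2$. Since $E\,g(N-B_s)=G(A)-a_s$, the lemma follows. □

**Proof of Lemma 3.** Order the eigenvalues so that $\lambda_1=1$, and regard

$$T=\sum_s\lambda_se^{a_s}$$

as a function of $(\lambda_2,\ldots,\lambda_n)\in[0,1]^{n-1}$. By (S.1), the right side of (2.2) equals $E[g(N)+N\delta(N)]$, which is affine in each variable.

At a vertex of the cube, $N$ equals a constant $j\ge1$ and $T=je^{\delta(j)}$. By Lemma S.1,

$$g(j)+j\delta(j)=\log j+\delta(j).$$

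So (2.2) is an equality at every vertex.

It now suffices to show that $\log T$ lies strictly below its chord in each variable. Fix $k\ge2$ and all variables other than $t=\lambda_k$. We claim that

$$T(t)<T(0)^{1-t}\,T(1)^t,\qquad0<t<1.\tag{S.3}$$

Applying (S.3) to one variable after another proves (2.2), with strict inequality away from the vertices.

To prove (S.3), put

$$N'=N-B_k\ge1,\qquad\mu=EN'\ge1,\qquad a=E\,\delta(N'),\qquad d=E\,\delta(N'+1).$$

None of these depends on $t$. We have $a_k=td$. For $s\ne k$, the decrement $a_s(t)$ is affine in $t$, with

$$a_s(0)=E[B_s\delta(N')]\;\ge\;a_s(1)=E[B_s\delta(N'+1)]\;\ge\;0.$$

In particular, $a_1(0)=a$ and $a_1(1)=d$. Write

$$R_t=\sum_{s\ne k}\lambda_se^{a_s(t)},\qquad\text{so that}\qquad T(t)=te^{td}+R_t.$$

We first show that

$$R_0-e^{-d}R_1>\tfrac12.\tag{S.4}$$

The term $s=1$ contributes $e^a-1$ to the left side. Every other term contributes at least $\lambda_s(1-e^{-d})$. Hence

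$$R_0-e^{-d}R_1\ge(e^a-1)+(\mu-1)(1-e^{-d}).$$

Put $c=\log2$. Lemma S.1 and Jensen's inequality give $a\ge c/\mu$ and $d\ge c/(\mu+1)$. Consequently,

$$e^a-1\ge\frac c\mu,\qquad1-e^{-d}\ge\frac d{1+d}\ge\frac c{\mu+2}.$$

It follows that

$$R_0-e^{-d}R_1\ge c\,\frac{\mu^2+2}{\mu^2+2\mu}\ge(\sqrt3-1)\log2>0.507.$$

The middle inequality comes from the identity

$$\mu^2+2-(\sqrt3-1)(\mu^2+2\mu)=(2-\sqrt3)(\mu-1-\sqrt3)^2.$$

This proves (S.4).

The function $y\mapsto(R_1+y)^{t-1}$ is convex. Jensen's inequality, followed by (S.4) in the form $R_1+e^d/2<e^dR_0$, gives

$$(R_1+e^d)^t-R_1^t=t\int_0^{e^d}(R_1+y)^{t-1}\,dy\ge te^d\Big(R_1+\frac{e^d}2\Big)^{t-1}>te^{td}R_0^{t-1}.$$

Multiply by $R_0^{1-t}$, and use Hölder's inequality $R_t\le R_0^{1-t}R_1^t$. We obtain

$$T(0)^{1-t}T(1)^t=R_0^{1-t}(R_1+e^d)^t>R_0^{1-t}R_1^t+te^{td}\ge T(t),$$

which is (S.3). □

**Proof of Theorem 1.** At a maximizer, $D>0$.

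(i) Suppose that $\|A_i\|<1$. Then $cA_i\in\mathcal K_n$ for $c$ near $1$. By (S.1) and Lemma S.1, the derivative of $\log\Psi$ with respect to $c$ at $c=1$ is

$$1-E[N\delta(N)]\ge P(N=0)=\det(I-A_i)>0.$$

This contradicts maximality.

(ii) The matrix $X=A_iH_i-H_iA_i$ is skew-Hermitian. Replace $A_i$ by $e^{tX}A_ie^{-tX}$. This preserves $\mathcal K_n$ and the score, so the derivative of $D$ at $t=0$ must vanish. That derivative is

$$\operatorname{tr}\big((XA_i-A_iX)H_i\big)=\operatorname{tr}X^2=-\operatorname{tr}X^*X.$$

Hence $X=0$.

(iii) We have $A_iH_i=D\sum_sw_{is}u_{is}u_{is}^*$. The first part of (3.1) follows from $\operatorname{tr}(A_iH_i)=D$, and the second from Lemma 1(iii). □

**Proof of Theorem 2.** We prove (4.1) by induction on $n$. For $n=1$ it reads $\lambda\le e^{\lambda-1}$, with equality only at $\lambda=1$.

Let $n\ge2$. It suffices to prove (4.1) at a maximizer of $\Psi$. Use the notation of Theorem 1, write $G_k=G(A_k)$, and let $a_{kt}$ be the decrements of $A_k$. Terms with zero weight are omitted from sums involving logarithms.

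If $w_{is}>0$, then $D=\lambda_{is}h_{is}/w_{is}$. Averaging the logarithm of this identity gives, for each $i$,

$$\log D=\sum_sw_{is}\log\frac{\lambda_{is}}{w_{is}}+\sum_sw_{is}\log h_{is}.\tag{S.5}$$

By Lemma 1(ii), the induction hypothesis, and Lemma 2,

$$\log h_{is}\le\sum_{k\ne i}G\big(A_k^{u_{is}}\big)=\sum_{k\ne i}\Big(G_k-\sum_ta_{kt}\,|u_{kt}^*u_{is}|^2\Big).\tag{S.6}$$

Evaluate the matrix identity in (3.1) at the vector $u_{kt}$. The terms with $i=k$ contribute $w_{kt}$, so

$$\sum_{i\ne k}\sum_sw_{is}\,|u_{kt}^*u_{is}|^2=1-w_{kt}.\tag{S.7}$$

Now sum (S.5) over $i$, and insert (S.6) and (S.7):

$$n\log D\le(n-1)\sum_kG_k+\sum_k\Big(\sum_tw_{kt}\log\frac{\lambda_{kt}e^{a_{kt}}}{w_{kt}}-\sum_ta_{kt}\Big).\tag{S.8}$$

By concavity of the logarithm,

$$\sum_tw_{kt}\log\frac{\lambda_{kt}e^{a_{kt}}}{w_{kt}}\le\log\sum_t\lambda_{kt}e^{a_{kt}}.\tag{S.9}$$

Theorem 1(i) allows us to apply Lemma 3. The $k$th term in parentheses in (S.8) is therefore at most $G_k$. Thus $n\log D\le n\sum_kG_k$, which proves (4.1).

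We turn to equality. For a block tuple, the determinant in (1.1) is a product over blocks. The block of dimension $r$ contributes the $r$th power of the sum of its $r$ variables. So $D=\prod_j(\dim V_j)!$, and (4.1) is an equality.

Conversely, suppose that (4.1) is an equality, with $n\ge2$. The tuple then maximizes $\Psi$, and every inequality used above is tight. By Lemma 3, each $A_i$ is a projection, of some rank $r_i\ge1$. Together with the case $n=1$, this shows that equality forces projections in every dimension.

Equality in (S.9) makes $w_{is}$ proportional to $\lambda_{is}e^{a_{is}}$. Hence $w_{is}=1/r_i$ whenever $\lambda_{is}=1$. It follows that $H_i$ is a scalar on the range of $A_i$, and that $A_iH_i=(D/r_i)A_i$.

Any unit vector $u$ in the range of $A_i$ may therefore be included in the common eigenbasis, and it has positive weight. So (S.6) is tight for $u$. The tuple $(A_k^u)_{k\ne i}$ attains equality in dimension $n-1$, and thus consists of projections.

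In particular, $\operatorname{tr}A_k^u=r_k-u^*A_ku$ is an integer, so $u^*A_ku\in\{0,1\}$. The unit sphere of a complex subspace is connected, so this value is the same for all such $u$. Hence the range of $A_i$ is contained in the range of $A_k$ or is orthogonal to it. Exchanging $i$ and $k$ shows that any two ranges are equal or orthogonal.

Finally, Lemma 1(iii) gives $\sum_iA_i/r_i=I$. The ranges therefore span $\mathbb C^n$, and a range of dimension $r$ occurs exactly $r$ times. □

**Proof of Theorem 3.** By linearity, assume that $\|A_i\|=1$ for all $i$. Let $\bar g$ be the piecewise linear interpolation of $g$. The count attached to $A_i$ has mean $\operatorname{tr}A_i$. Lemma S.1 and Jensen's inequality give

$$G(A_i)\le\bar g(\operatorname{tr}A_i)\le g(r_i).\tag{S.10}$$

Now apply Theorem 2. Equality requires a block tuple. For such a tuple, (S.10) is an equality exactly when $A_i$ has rank $r_i$. □

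**Proof of Corollary 1.** Again assume that $\|A_i\|=1$. The count attached to $A_i$ is then at least $1$ and has mean $\rho_i$. Put

$$b(x)=\log x-1+\frac{2+\log x}{2x},\qquad x\ge1.$$

Stirling's bound $j!\le e\,j^{j+1/2}e^{-j}$ gives $g(j)\le b(j)$ for $j\ge1$. Also,

$$b''(x)=\frac{1+2\log x-2x}{2x^3}<0.$$

Hence $G(A_i)\le b(\rho_i)$, and Theorem 2 gives (4.2). □

**Proof of Corollary 2.** By multilinearity, $c_{k_1,\ldots,k_m}\prod_ik_i!$ is the mixed discriminant of the tuple containing $k_i$ copies of each $A_i$. Apply (S.2) with $S=M^{-1/2}$, and then Theorem 3. The matrix $M^{-1/2}A_iM^{-1/2}$ has rank $r_i$ and norm $\theta_i$. □

**Proof of Corollary 3.** For (i), each $rA_i$ lies in $\mathcal K_n$ and has trace $r$. So $G(rA_i)\le g(r)$, as in (S.10), with equality for projections. Theorem 2 gives $r^nD\le(r!)^{n/r}$, together with the equality case.

For (ii), apply (4.2) with $\rho_i=1/\|A_i\|\ge n/\alpha$. The function $(e^2x)^{1/(2x)}$ decreases on $[1,\infty)$, which gives the bound. □

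**Proof of Theorem 4.** Since $\rho_i=1/p_i$, inequality (4.2) reads

$$D\le\prod_ie^{p_i-1}p_i^{-p_i/2}=\Lambda\prod_ip_i^{-p_i/2}(1-p_i)^{-(1-p_i)}.$$

The upper bound follows from $x^{-x}\le e^{1/e}$ and $e^{3/(2e)}<1.74$.

For the lower bound, we use the following theorem of Anari and Oveis Gharan (2017). Call a polynomial *stable* if it has no zero with all coordinates in the open upper half-plane. Let $P(y)=\sum_SP_S\,y^S$ and $Q(y)=\sum_SQ_S\,y^S$ be multi-affine stable polynomials with nonnegative coefficients. Then, for every vector $\beta$ with entries in $[0,1]$,

$$\sum_SP_SQ_S\ge\prod_j\beta_j^{\beta_j}(1-\beta_j)^{1-\beta_j}\cdot\inf_{y>0}\frac{P(y)}{y^\beta}\cdot\inf_{y>0}\frac{Q(y)}{y^\beta}.\tag{S.11}$$

Take spectral decompositions $A_i=\sum_s\lambda_{is}u_{is}u_{is}^*$, omitting zero eigenvalues. Put $\beta_{is}=\lambda_{is}$ and

$$P(y)=\det\Big(\sum_{i,s}y_{is}\lambda_{is}u_{is}u_{is}^*\Big),\qquad Q(y)=\prod_i\sum_sy_{is}.$$

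Both polynomials are multi-affine with nonnegative coefficients, in the case of $P$ by the Cauchy–Binet formula. Both are stable: when all the $y_{is}$ lie in the upper half-plane, the matrix defining $P$ has positive definite imaginary part, and each factor of $Q$ has positive imaginary part. The left side of (S.11) is $D$.

The function $\xi\mapsto\log P(e^\xi)$ is convex. Since $\sum_iA_i=I$, its value at $0$ is $0$ and its gradient there is $\beta$. So the first infimum in (S.11) equals $1$. Since $\sum_s\beta_{is}=1$, the weighted arithmetic–geometric mean inequality shows that the second infimum is at least $\prod_{i,s}\beta_{is}^{-\beta_{is}}$. Therefore,

$$D\ge\prod_{i,s}(1-\lambda_{is})^{1-\lambda_{is}}.$$

For each $i$, keep one factor with $\lambda_{is}=p_i$, and bound the others by $(1-x)^{1-x}\ge e^{-x}$. The other eigenvalues sum to $1-p_i$, so $D\ge\Lambda$. □
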